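\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
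\DeclareMathOperator{\dvg}{Div}

\title{Curves with perfect Hodge classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve on a smooth surface $S\subset\bP^3(\bC)$ of degree $s\geq 3$, and let $I_{\alpha(C)}$ be the annihilator of its primitive cohomology class. The class is \emph{perfect} if $I_{\alpha(C)}$ is the sum of the Jacobian ideal of $S$ and of ideals of curves with proportional class. Cifani, Pirola and Schlesinger proved that arithmetically Cohen-Macaulay (ACM) curves have perfect classes, and asked whether any other curve has a perfect class in all the smooth surfaces that contain it. We show that no other reduced curve does. More precisely, the class of $C$ is perfect if and only if $C$ is ACM, provided that $C$ is irreducible of regularity less than $s$, or that its Rao module vanishes in degrees larger than $(2s-4)/3$. With no hypothesis on $C$, we show that the Jacobian ideal and the curves of class $\pm\alpha(C)$ account for all of $I_{\alpha(C)}$ only when $C$ is ACM. We also determine the perfect classes on all smooth cubic and quartic surfaces.
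\end{abstract}

\maketitle

\section{Introduction}

The Hodge conjecture predicts which cohomology classes come from subvarieties. For curves on a surface it is a theorem of Lefschetz, but that theorem does not tell us how to find the equations of a curve from its class. For surfaces in $\bP^3$, results of this more precise kind go back to Griffiths and Harris \cite{GH}.

Let $S\subset\bP^3$ be a smooth surface of degree $s$, and let $R=\bC[x_0,\dots,x_3]$. The primitive part of the class of a curve $C\subset S$ defines a linear form $\alpha(C)$ on $R_{2s-4}$. Its annihilator $I_{\alpha(C)}\subset R$ was studied by Ellingsrud and Peskine \cite{EP}. It contains the Jacobian ideal $J_S$, and the ideal $I_D$ of every curve $D\subset S$ such that $\alpha(D)$ is a nonzero multiple of $\alpha(C)$. Movasati and Sert\"oz \cite{MS} use this ideal to compute equations of curves from periods. They call a class \emph{perfect} when $J_S$ and the ideals $I_D$ generate $I_{\alpha(C)}$, and they ask which classes have this property.

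Classes of complete intersections are perfect \cite{EP,Dan,MS}. Building on \cite{EP}, Cifani, Pirola and Schlesinger \cite[Theorem 1.1]{CPS} proved that the class of every arithmetically Cohen-Macaulay (ACM) curve is perfect. They also found the first class that is not perfect, that of a smooth rational quartic curve on a quartic surface \cite[Theorem 1.2]{CPS}. They left open whether a curve whose class is perfect in every smooth surface containing it must be ACM. The ideal $I_\alpha$ has since been studied for several special cycles, see for instance \cite{Kl,DV}, but we know of no progress on this question.

Our first theorem is a converse to the perfectness theorem of \cite{CPS}.

\begin{thm}\label{main}
Let $C$ be a curve on a smooth surface $S\subset\bP^3(\bC)$ of degree $s\geq3$. Assume that one of the following conditions holds:
\begin{enumerate}
\item $C$ is irreducible and $\sI_C$ is $(s-1)$-regular;
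\item $H^1(\sI_C(n))=0$ for every $n>(2s-4)/3$.
\end{enumerate}
Then $\alpha(C)$ is perfect if and only if $C$ is ACM.
\end{thm}

For example, a rational quartic curve is $3$-regular, so its class is not perfect in any smooth surface of degree $s\geq4$. For a fixed curve, condition (2) holds when $s$ is large, and this answers the question of \cite{CPS}.

\begin{cor}\label{answer}
Let $C\subset\bP^3$ be a reduced curve that lies on a smooth surface. The class of $C$ is perfect in every smooth surface containing $C$ if and only if $C$ is ACM.
\end{cor}

For non reduced curves the answer is negative, and Theorem \ref{main} is false without some hypothesis on $C$, even for smooth irreducible curves (Example \ref{double}). The reason is that perfectness does not distinguish a class from its multiples.

Our second theorem holds for every curve. Let $\tau(C)$ be the sum of the ideals of the curves $D\subset S$ with $\alpha(D)=\pm\alpha(C)$. These are the only curves that are needed in the ACM case \cite{EP,CPS}.

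\begin{thm}\label{linked}
Let $C$ be a curve on a smooth surface $S\subset\bP^3(\bC)$ of degree $s\geq3$. Then $I_{\alpha(C)}=\tau(C)+J_S$ if and only if $C$ is ACM.
\end{thm}

The main difficulty in Theorem \ref{main} is therefore to control the curves of class $k\alpha(C)$ with $|k|\geq2$. We prove that they contribute nothing new in degrees less than $s$. In higher degrees we prove an identity between cup products on the cone over $S$. It determines the degree of any such curve that could supply the missing generator of $I_{\alpha(C)}$, and a vanishing theorem shows that there is no suitable curve of that degree.

It is natural to expect that the perfect classes are exactly the multiples of classes of ACM curves. We prove this in two cases.

\begin{thm}\label{small}
Let $C$ be a curve on a smooth surface of degree $s\geq 3$. Suppose that $s\leq4$, or that $I_{\alpha(C)}$ is generated in degrees less than $s$. Then $\alpha(C)$ is perfect if and only if it is an integer multiple of the class of an ACM curve.
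\end{thm}

We have not been able to prove this statement for all classes when $s\geq5$, nor to remove irreducibility from condition (1) of Theorem \ref{main}.

\medskip
In section \ref{sec:prel} we recall the results of \cite{EP,CPS} that we use. Section \ref{sec:low} deals with forms of degree less than $s$, and section \ref{sec:acm} contains the proof of Theorem \ref{linked}. The identity between cup products is proved in section \ref{sec:mult}. In section \ref{sec:non} we prove Theorem \ref{main} and Corollary \ref{answer}. In section \ref{sec:ex} we treat cubic and quartic surfaces and give examples.

\section{Preliminaries}\label{sec:prel}

We work over $\bC$. We write $\fm=(x_0,\dots,x_3)\subset R$ and $H^i_*(\mathcal F)=\bigoplus_{n\in\bZ}H^i(\mathcal F(n))$. Throughout, $S=\{f=0\}$ is a smooth surface of degree $s\geq3$ with plane section $H$. Recall that $H^0_*(\cO_S)=R/(f)$, $H^1_*(\cO_S)=0$ and $\omega_S=\cO_S(s-4)$.

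A \emph{curve} on $S$ is a nonzero effective divisor. We write $D\equiv D'$ if the divisors $D$ and $D'$ have the same class in $\Pic(S)/\bZ H$. We say that $D$ is \emph{indivisible} if there are no $k\geq 2$ and $D'$ with $D\equiv kD'$.

For a curve $C$ we set
\[
R_C=R/I_C\ \subseteq\ B=H^0_*(\cO_C),\qquad M=B/R_C=H^1_*(\sI_C)=H^1_*(\cO_S(-C)),
\]
and we denote by $\pi:R\to B$ the natural map. The ring $B$ is a finitely generated $R$-module of depth two. The \emph{Rao module} $M$ has finite length, and $C$ is ACM if and only if $M=0$. Up to a shift, $M$ depends only on the class of $C$ modulo $H$. By Serre duality, being ACM depends only on this class up to sign.

The extension class of the normal bundle sequence
\begin{equation}\label{normal}
0\to\cO_C(C)\to\cN_{C/\bP^3}\to\cO_C(s)\to0
\end{equation}
is an element $\beta\in H^1(\cO_C(C-sH))=(B_{2s-4})^*$. On twisted global sections, the second map of \eqref{normal} sends $\nu\in H^0_*(\cN_{C/\bP^3})=\Hom_R(I_C,B)$ to $\nu(f)$.

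For any divisor $D$ on $S$, let $\tau(D)\subseteq R$ be the inverse image of the image of the multiplication map
\[
H^0_*(\cO_S(D))\otimes H^0_*(\cO_S(-D))\longrightarrow R/(f).
\]
Thus $\tau(D)=\tau(-D)$ is the sum of the ideals of the effective divisors $D'\equiv D$. This agrees with the notation of the introduction. The following facts are due to Ellingsrud and Peskine, apart from the Lefschetz theorem in (1). See \cite[Propositions 1.3 and 1.16, Construction 1.8, Lemma 1.10]{EP} and \cite[Sections 2 and 4]{CPS}.

\begin{prop}\label{known}
Let $C$ be a curve on $S$.
\begin{enumerate}
\item The group $\Pic(S)/\bZ H$ is free of finite rank, and $\alpha$ induces an injective homomorphism on it. We have $I_{\alpha(D)}=I_{\alpha(C)}$ if and only if $mC\equiv nD$ for some nonzero integers $m$ and $n$.
\item The ideal $I_{\alpha(C)}$ contains $I_C+J_S$. If $\alpha(C)\neq0$, then $R/I_{\alpha(C)}$ is an artinian Gorenstein ring with socle in degree $2s-4$.
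\item We have $\alpha(C)=\beta\circ\pi$, and the annihilator of $\beta$ in $B$ consists of the elements $\nu(f)$ with $\nu\in\Hom_R(I_C,B)$. In particular, if $\pi(g)=\nu(f)$, then $g\in I_{\alpha(C)}$.
\item If $C$ is ACM, then $I_{\alpha(C)}=\tau(C)$.
\end{enumerate}
\end{prop}

\begin{defn}[\cite{MS,CPS}]
The class $\alpha=\alpha(C)$ is \emph{perfect at level $m$} if there are effective divisors $D_1,\dots,D_t$ on $S$ with $I_{\alpha(D_i)}=I_\alpha$ such that $I_\alpha$ and $J_S+\sum I_{D_i}$ agree in degrees $\leq m$. It is \emph{perfect} if these two ideals can be made equal.
\end{defn}

By part (4), ACM curves have perfect classes. If $C$ is indivisible, part (1) shows that $\alpha(C)$ is perfect at level $m$ if and only if
\begin{equation}\label{perfect}
I_{\alpha(C),i}=J_{S,i}+\sum_{k\geq1}\tau(kC)_i\qquad\text{for every } i\leq m.
\end{equation}

The next lemma will allow us to show that a form does not belong to $\tau(C)+J_S$.

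\begin{lem}\label{hom}
Let $C$ be a curve on $S$.
\begin{enumerate}
\item For every $g\in\tau(C)+J_S$ there is $\nu\in\Hom_R(I_C,R_C)$ with $\nu(f)=\pi(g)$. In particular $\pi(g)\beta=0$.
\item If $\nu\in\Hom_R(I_C,B)$ and $\nu(f)\in\pi(\tau(C)+J_S)$, then $\nu(I_C)\subseteq R_C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It is enough to consider generators. For $g=\partial f/\partial x_i$ take $\nu=\pi\circ\partial/\partial x_i$. Now suppose $g|_S=ah$, with $a\in H^0_*(\cO_S(C))$ and $h\in I_C\setminus(f)$. Given $F\in I_C$, choose $F_1\in R$ with $F_1|_S=aF$, and write
\[
Fg-hF_1=fF_2 .
\]
As $F_1$ is determined modulo $f$, the polynomial $F_2$ is determined modulo $h$. Hence $\nu(F)=\pi(F_2)$ defines an $R$-linear map, and $\nu(f)=\pi(g)$.

(2) By (1) we may assume $\nu(f)=0$, so that $\nu\in H^0_*(\cO_C(C))$. Since $H^1_*(\cO_S)=0$, it lifts to a section $a\in H^0_*(\cO_S(C))$. Then $\nu$ is multiplication by $a$ from $I_C$ to $R/(f)$, followed by restriction to $C$.
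\end{proof}

\section{Forms of low degree}\label{sec:low}

We first show that multiples of a class give no new equations of degree less than $s$. The method is to move $S$ in a pencil with prescribed base curve. It is familiar from the Noether-Lefschetz theory of surfaces containing a given curve \cite{Lo,BN}.

\begin{lem}\label{pencil}
Let $g=g_1\cdots g_t$ be a form of degree $m<s$, with the $g_i$ irreducible. Let $G_i$ be the divisor cut on $S$ by $g_i$, and let $G=\sum G_i$. Suppose that the divisor $D$ is supported on $G$ and that its class in $\Pic(S)/\bZ H$ is divisible by $k \geq 1$. Then there are a divisor $Z$ and integers $c_i$ such that
\[
D=kZ+\sum c_iG_i .
\]
\end{lem}

\begin{proof}
Choose a linear form $w$ that cuts on $S$ an integral curve $H_0$ not contained in $G$. For $z\in\bC$ let $S_z=\{f+zgw^{s-m}=0\}$. Every $S_z$ is integral, because its section by the plane $w=0$ is $H_0$. Let $V\subseteq\bC$ be the Zariski open set over which $S_z$ is smooth, and let $\cS\to V$ be the total space of the family. The divisors $D$ and $H_0$ extend to divisors $\mathcal D=D\times V$ and $\mathcal H=H_0\times V$ on the smooth threefold $\cS$. Choose $n$ such that $D-nH_0$ is divisible by $k$ in $\Pic(S)$.

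The fibres of $\cS\to V$ are simply connected and $V$ is an affine curve. By the Leray spectral sequence, the restriction map $H^2(\cS,\bZ/k)\to H^2(S,\bZ/k)$ is injective. By the Kummer sequence and the comparison theorem, $\Pic(\cS)/k$ injects into $H^2(\cS,\bZ/k)$. Therefore $\mathcal D-n\mathcal H$ is divisible by $k$ in $\Pic(\cS)$.

The projection to $\bP^3$ identifies $W=\cS\setminus\{gw=0\}$ with the complement of $\{gw=0\}$ and of the finitely many surfaces $S_{z_0}$ with $z_0\notin V$. In particular $\Pic(W)=0$, and so
\[
\mathcal D-n\mathcal H=k\mathcal Z+\Div(\varphi),
\]
where $\mathcal Z$ is supported on $\{gw=0\}$ and $\varphi$ is a unit on $W$. Up to a constant, $\varphi$ is a product of powers of $w$, of the $g_i$, and of the equations of the surfaces $S_{z_0}$. On $\cS$ the equation of $S_{z_0}$ equals $(z_0-z)gw^{s-m}$, and $z_0-z$ is a unit. Hence $\Div(\varphi)$ is an integral combination of $\mathcal H$ and of the divisors of the $g_i$. To conclude, restrict to $S=S_0$ and discard the component $H_0$.
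\end{proof}

\begin{prop}\label{lowdeg}
For every divisor $C$ on $S$ and every $k\geq1$, we have $\tau(kC)_m\subseteq\tau(C)_m$ for all $m<s$.
\end{prop}

\begin{proof}
Let $g$ be a nonzero form of degree $m<s$ in the ideal of an effective divisor $D\equiv kC$. In the notation of Lemma \ref{pencil} we have $0\leq D\leq G$ and $D=kZ+\sum c_iG_i$. After changing $Z$ we may assume $1-k\leq c_i\leq0$ for every $i$. Then
\[
0\leq kZ=D-\sum c_iG_i\leq G+(k-1)G .
\]
So $Z$ is effective and $g\in I_Z$. Finally $Z\equiv C$, because $\Pic(S)/\bZ H$ has no torsion.
\end{proof}

\begin{prop}\label{indiv}
If the ideal of a curve $C\subset S$ is generated in degrees less than $s$, then $C$ is reduced and indivisible.
\end{prop}

\begin{proof}
Suppose $2\Gamma\leq C$ for an integral curve $\Gamma$. If $F\in I_C$ has degree $p<s$, then along $\Gamma$ we have $dF=\varphi\,df$ with $\varphi\in H^0(\cO_\Gamma(p-s))=0$. Since such forms generate $I_C$, and $f\in I_C$, it follows that $df$ vanishes along $\Gamma$. This is impossible, so $C$ is reduced.

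The system $|(s-1)H-C|$ has no base points. By Bertini's theorem, a general $g\in I_{C,s-1}$ cuts on $S$ a reduced divisor $G=C+C'$. Suppose the class of $C$ is divisible by $k$, and write $C=kZ+\sum c_iG_i$ as in Lemma \ref{pencil}.

No $G_i$ is contained in $C$: otherwise $I_C\subseteq(f,g_i)$, and $g_i$ would divide all the generators of $I_C$. So each $G_i$ contains a component of $C'$. This component has multiplicity one in $G_i$ and lies in no other $G_l$. Comparing its coefficients on the two sides, we find that $k$ divides $c_i$. Hence $k$ divides all the coefficients of $C$, and $k=1$.
\end{proof}

\section{Arithmetically Cohen-Macaulay curves}\label{sec:acm}

In this section we prove Theorem \ref{linked}. Given $F\in I_C$, we denote by $\overline F$ its image under the natural map
\[
I_C\to I_C/\fm I_C=\Tor_1^R(R_C,\bC)\to\Tor_1^R(B,\bC).
\]
The following lemma produces normal vector fields from the socle of the Rao module.

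\begin{lem}\label{socle}
Let $u\in B_j$ satisfy $\fm u\subseteq R_C$. Let $\lambda$ be a linear form on $\Tor_1^R(B,\bC)$ that vanishes in all degrees other than $p$. Then there is a homomorphism $\nu:I_C\to B$ of degree $j-p$ such that
\[
\nu(F)-\lambda(\overline F)\,u\in R_C\qquad\text{for every }F\in I_C.
\]
\end{lem}

\begin{proof}
Restricting to $C_{\rm red}$ we see that $1\notin\fm B$. So there is a minimal free resolution $0\to P_2\to P_1\to P_0\to B\to 0$ in which a basis element of $P_0$ maps to $1$. This identifies $I_C$ with a submodule of $P_1/P_2$. Lift $\lambda$ to a map $\tilde\lambda:P_1\to R(-p)$. Its values $\lambda_1,\dots,\lambda_t$ on a basis of $P_2$ lie in $\fm$. Hence we may choose forms $\rho_i\in R$ with $\pi(\rho_i)=\lambda_iu$.

The dual basis gives generators $w_1,\dots,w_t$ of
\[
\Ext^2_R(B,R)=\operatorname{coker}(P_1^\vee\to P_2^\vee),
\]
and $\sum\lambda_iw_i=0$. This $R$-module is a $B$-module, so multiplying by $u$ we obtain $\sum\rho_iw_i=0$. Thus there is a homogeneous map $\psi:P_1\to R$ whose values on the basis of $P_2$ are the $\rho_i$. The map $u\tilde\lambda-\pi\psi:P_1\to B$ vanishes on $P_2$, and the map it induces on $I_C$ has the required property.
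\end{proof}

\begin{proof}[Proof of Theorem \ref{linked}]
One implication is Proposition \ref{known}(4). For the other, put $\alpha=\alpha(C)$, and suppose that $I_\alpha=\tau(C)+J_S$ but $C$ is not ACM. In particular $\alpha\neq0$. We claim that $I_C\subseteq\fm I_\alpha$.

We first show that $\overline F$ is a scalar multiple of $\overline f$ for every form $F\in I_C$. If not, choose $\lambda$ as in Lemma \ref{socle} with $\lambda(\overline F)=1$ and $\lambda(\overline f)=0$. Choose also a homogeneous $u\in B$ that represents a nonzero element of the socle of $M$. The lemma gives $\nu$ with $\nu(f)\in R_C$ and $\nu(F)\notin R_C$. By Proposition \ref{known}(3) we have $\nu(f)\in\pi(I_\alpha)$, and this contradicts Lemma \ref{hom}(2).

Next, Lemma \ref{hom}(1) shows that $\pi(I_\alpha)\beta=0$. Hence for every $y\in B$ the linear form $(y\beta)\circ\pi$ vanishes on $I_\alpha$. As $R/I_\alpha$ is Gorenstein, the graded dual of $R/I_\alpha$ is $R\alpha\cong R/I_\alpha$. We obtain in this way an $R$-linear map $B\to R/I_\alpha$ that sends $1$ to $1$. Consequently the natural map
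\[
I_C/\fm I_C=\Tor_1^R(R_C,\bC)\longrightarrow\Tor_1^R(R/I_\alpha,\bC)=I_\alpha/\fm I_\alpha
\]
factors through $\Tor_1^R(B,\bC)$. By the previous paragraph its image is spanned by the class of $f$. This class is zero, since $f\in\fm J_S$ by Euler's formula. The claim follows.

The claim applies to every curve $D\equiv C$, so $\tau(C)\subseteq\fm I_\alpha$. By Nakayama's lemma $I_\alpha=J_S$. Comparing the degrees of the socles we find $2s-4=4s-8$, against the assumption $s\geq3$.
\end{proof}

\begin{cor}\label{lowgen}
Suppose $C$ is indivisible and $\alpha(C)$ is perfect. If $I_{\alpha(C)}$ is generated in degrees less than $s$, then $C$ is ACM.
\end{cor}

\begin{proof}
By \eqref{perfect} and Proposition \ref{lowdeg}, we have $I_{\alpha(C)}=\tau(C)+J_S$.
\end{proof}

\section{Multiples of a curve}\label{sec:mult}

We now study the ideals $\tau(kC)$ in degrees $\geq s$. In this section $C$ is a reduced curve on $S$, and $j$ is an integer such that
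\begin{equation}\label{star}
0\leq j\leq s-3,\qquad M_i=0\ \text{ for } i>j,\qquad I_C\text{ is generated in degrees}\leq j+2 .
\end{equation}

\begin{prop}\label{resonance}
Assume \eqref{star}. Let $k\geq2$ and $n+m=2s-4-j$, and let
\[
u\in B_j,\qquad a\in H^0(\cO_S(kC+nH)),\qquad b\in H^0(\cO_S(mH-kC)).
\]
If $\beta(u\,ab)\neq0$, then $k\geq3$ and
\[
n=s-\frac{(k+1)(j+4)}{2}.
\]
\end{prop}

The proof takes place on the smooth threefold $U=\{f=0\}\setminus\{0\}\subset\bC^4$. Let $\hC\subset U$ be the cone over $C$. Then $H^p(U,\cO_U(i\hC))=H^p_*(\cO_S(iC))$, and in particular $H^1(\cO_U)=0$. We regard sections of $\cO_U(i\hC)$ as rational functions on $U$. Thus $a$ and $b$ are homogeneous rational functions of degrees $n$ and $m$.

Cover $U$ by $\bC^*$-invariant affine open sets $U_\lambda$. On $U_\lambda$ choose a homogeneous function $u_\lambda$ of degree $j$ that extends $u$, and a section $\xi_\lambda$ of $\cT_{\bC^4}|_U$ with $\xi_\lambda(f)=1$. The cocycles $\kappa_{\lambda\mu}=u_\mu-u_\lambda$ and $\xi_{\lambda\mu}=\xi_\mu-\xi_\lambda$ define classes
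\[
\kappa\in H^1(\cO_U(-\hC)),\qquad \xi\in H^1(\cT_U).
\]
Contraction with $\xi$ gives maps
\[
\delta:H^0(\Omega^1_U(i\hC))\longrightarrow H^1(\cO_U(i\hC)).
\]
They commute with multiplication by sections of the sheaves $\cO_U(l\hC)$, and $\delta=0$ when $i=0$.

Since $M_{j+1}=0$, there are forms $r_i\in R_{j+1}$ with $\pi(r_i)=x_iu$. Set
\[
v=\sum r_i\frac{\partial}{\partial x_i},\qquad h=v(f),\qquad \theta=j+4-s .
\]
On $\hC$ we have $v=uE$, where $E$ is the Euler field. Therefore $h\in I_{C,s+j}$. For $y\in H^0(\cO_U(i\hC))$ we define
\[
\Delta y=h\,dy+i\,y\,dh .
\]
If $z$ is a local equation of $\hC$, and $y=z^{-i}y_0$, $h=zh_0$, then $\Delta y=z^{1-i}(h_0\,dy_0+iy_0\,dh_0)$. So $\Delta y$ is a section of $\Omega^1_U((i-1)\hC)$, while $dy$ is a section of $\Omega^1_U((i+1)\hC)$.

\begin{lem}\label{euler}
If $y\in H^0(\cO_U(i\hC))$ is homogeneous, then
\[
\delta(\Delta y)=-(\deg y+i\theta)\,y\kappa\qquad\text{in } H^1(\cO_U((i-1)\hC)).
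\]
\end{lem}

\begin{proof}
The vector field $v-u_\lambda E-h\xi_\lambda$ is tangent to $U$ and vanishes on $\hC$. Hence $h\xi_{\lambda\mu}+\kappa_{\lambda\mu}E$ is a coboundary with values in $\cT_U(-\hC)$.

Let $\dvg$ denote the divergence with respect to the volume form $\operatorname{Res}(dx_0\wedge\dots\wedge dx_3/f)$ on $U$. This form has degree $4-s$, so $\dvg E=4-s$. For a local vector field $t$ put
\[
\Lambda(t)=t(y)+i\,y\dvg t .
\]
If $t=zt_0$, then $\Lambda(t)=z^{1-i}(t_0(y_0)+iy_0\dvg t_0)$. Thus $\Lambda$ is a morphism of sheaves of vector spaces $\cT_U(-\hC)\to\cO_U((i-1)\hC)$, and it takes coboundaries to coboundaries. We compute
\begin{align*}
\Lambda(h\xi_{\lambda\mu})&=h\,\xi_{\lambda\mu}(y)+iy\,\xi_{\lambda\mu}(h)+iyh\dvg\xi_{\lambda\mu},\\
\Lambda(\kappa_{\lambda\mu}E)&=\bigl(\deg y+i(j+4-s)\bigr)\,y\kappa_{\lambda\mu}.
\end{align*}
In the first line, the first two terms represent $\delta(\Delta y)$. The third is a coboundary, because $\dvg\xi_{\lambda\mu}$ is a cocycle with values in $\cO_U$ and $H^1(\cO_U)=0$. Adding the two lines gives the result.
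\end{proof}

\begin{lem}\label{cup}
In $H^2(\cO_U)$ we have
\[
(k-1)\,\delta(da)\cup\delta(\Delta b)+(k+1)\,\delta(\Delta a)\cup\delta(db)=0 .
\]
\end{lem}

\begin{proof}
Let $\omega\in H^0(\Omega^1_U(i\hC))$ and $\omega'\in H^0(\Omega^1_U(-i\hC))$. The class $\delta\omega\cup\delta\omega'$ is the contraction of $\xi\cup\xi\in H^2(\cT_U\otimes\cT_U)$ with the regular tensor $\omega\otimes\omega'$. As $\xi$ has odd degree, $\xi\cup\xi$ changes sign when the two factors $\cT_U$ are exchanged. So there is a linear map $\Phi:H^0(\Omega^2_U)\to H^2(\cO_U)$, independent of $i$, with
\[
\Phi(\omega\wedge\omega')=\delta\omega\cup\delta\omega' .
\]
In particular $\Phi$ vanishes on the wedge product of two regular $1$-forms. The conormal sequence and the vanishing of $H^1(\cO_U)$ show that every regular $1$-form $\eta$ on $U$ can be written as $\sum p_i\,dx_i$ with $p_i\in R$. Hence $\Phi(d\eta)=0$ too.

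Now $\Delta a=h\,da+ka\,dh$ and $\Delta b=h\,db-kb\,dh$. Expanding, we find
\[
(k-1)\,da\wedge\Delta b+(k+1)\,\Delta a\wedge db=2k\,d(ha\,db)+k(k-1)\,dh\wedge d(ab).
\]
The forms $ha\,db$, $dh$ and $d(ab)$ are regular, so $\Phi$ vanishes on the right hand side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resonance}]
Consider the class
\[
Y=b\,\delta(da)\cup\kappa\in H^2(\cO_U).
\]
It has degree $n+m-s+j=s-4$, so it lies in $H^2(\omega_S)\cong\bC$. We first show that $Y\neq0$.

The form $b\,da$ has a simple pole along $\hC$, with polar part $-k\,ab\,dz/z$. The fields $\xi_\lambda$ give local splittings of \eqref{normal}, so the image of $\xi$ in $H^1(\cO_{\hC}(\hC))$ is $\pm\beta$. Therefore the restriction of $b\,\delta(da)$ to $\hC$ is $\pm k\,ab\,\beta$. The class $\kappa$ is the image of $u$ under the connecting map of
\[
0\to\cO_U(-\hC)\to\cO_U\to\cO_{\hC}\to0 .
\]
It follows that $Y$ is the image of $\pm k\,u\,ab\,\beta$ under the connecting map $H^1(\omega_C)\to H^2(\omega_S)$. This map is compatible with the traces, so $Y=\pm k\,\beta(u\,ab)\neq0$.

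As $\delta(d(ab))=0$, we have $a\,\delta(db)=-b\,\delta(da)$. Lemma \ref{euler} now gives
\begin{equation}\label{two}
\delta(da)\cup\delta(\Delta b)=-(m-k\theta)Y,\qquad \delta(\Delta a)\cup\delta(db)=-(n+k\theta)Y.
\end{equation}
For the second equality we have used that classes of degree one anticommute. By Lemma \ref{cup},
\begin{equation}\label{rel}
(k-1)(m-k\theta)+(k+1)(n+k\theta)=0 .
\end{equation}
Substituting $n+m=2s-4-j$ and $\theta=j+4-s$, this becomes $m-n=k(j+4)$. The formula for $n$ follows.

It remains to exclude $k=2$. By \eqref{star} we can write $h=\sum c_lh_l$ with $h_l\in I_{C,j+2}$ and $c_l\in R_{s-2}$. If $k=2$, then
\[
\Delta a=\sum c_l\,(h_l\,da+2a\,dh_l)+2\sum ah_l\,dc_l .
\]
Since $\delta(dc_l)=0$, the class $\delta(\Delta a)$ lies in $\fm^{s-2}H^1(\cO_U(\hC))$. On the other hand $\delta(db)$ lies in $H^1(\cO_U(-\hC))=M$. As $C$ is reduced, $M$ is concentrated in degrees between $0$ and $j\leq s-3$, so it is killed by $\fm^{s-2}$. Hence $\delta(\Delta a)\cup\delta(db)=0$, and \eqref{two} gives $n+k\theta=0$. Then $m-k\theta=0$ by \eqref{rel}. This is impossible, since $n+m>0$.
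\end{proof}

\section{Non perfect classes}\label{sec:non}

We now show that a section $a$ of the degree found in Proposition \ref{resonance} must vanish on $C$. For irreducible curves the argument is Castelnuovo's method for bounding the genus.

\begin{lem}\label{vanish}
Let $C\subset S$ be a reduced curve that satisfies \eqref{star}, with $\sI_C$ $(s-1)$-regular. Suppose that $C$ is irreducible or that $3j+4\leq2s$. If $k\geq3$ and $n=s-(k+1)(j+4)/2$ is an integer, then
\[
H^0(\cO_C(kC+nH))=0 .
\]
\end{lem}

\begin{proof}
Put $q=j+2$, so that $q\leq s-1$ and $n=s-(k+1)(q+2)/2$.

\emph{First case: $3j+4\leq 2s$, that is, $3q\leq2s+2$.} Being $(s-1)$-regular, $\sI_C$ has a resolution whose $i$-th term is a sum of copies of $\cO_{\bP^3}(1-s-i)$ \cite[Proposition 1.8.8]{La}. The sheaf $\sI_C$ is torsion free and has local projective dimension at most one, so $\mathcal{T}or_i(\sI_C,\sI_C)=0$ for $i>0$. The resolution therefore stays exact after tensoring with $\sI_C$. It follows that $H^1(\sI_C\otimes\sI_C(l))=0$ for $l\geq2s-3$.

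The sheaf $\cL=\Lambda^2\sI_C$ is a direct summand of $\sI_C\otimes\sI_C$. Since $C$ is a local complete intersection, $\cL$ is the line bundle $\Lambda^2(\sI_C/\sI_C^2)=\cO_C(-C-sH)$ on $C$. Moreover $\cL(2q)$ is globally generated, because $\sI_C(q)$ is. So $\cL^{k-1}(2(k-2)q)$ is a quotient of a sum of copies of $\cL$, and
\[
H^1(\cL^{k-1}(l))=0\qquad\text{for } l\geq2s-3+2(k-2)q .
\]
By Serre duality, $H^0(\cO_C(kC+nH))$ is dual to $H^1(\cL^{k-1}(ks-4-n))$. This group vanishes, since
\[
ks-4-n-\bigl(2s-3+2(k-2)q\bigr)=(k-3)\Bigl(s+1-\frac{3q}2\Bigr)+3>0 .
\]

\emph{Second case: $C$ is irreducible.} Let $d=\deg C$, and let $\Gamma$ be a general plane section of $C$, with Hilbert function $H_\Gamma$. The ideal of $\Gamma$ in the plane is $(s-1)$-regular. Its quotient by the image of $I_C$ embeds in $M(-1)$, so it is generated in degrees $\leq q$. The function
\[
\phi(x)=H_\Gamma(x-1)-H_\Gamma(x-2)
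\]
has the following properties.
\begin{itemize}
\item It vanishes unless $1\leq x\leq s-1$, and $\sum\phi(x)=d$.
\item The ratio $\phi(x)/x$ is non increasing for $x\geq 1$. Indeed $\phi(x)=x$ up to the initial degree of $I_\Gamma$, and $\phi$ is non increasing from there on.
\item The ratio $\phi(x)/(s-x)$ is non increasing for $q\leq x\leq s-1$. Indeed, for $x>0$ the second difference $\phi(x+1)-2\phi(x)+\phi(x-1)$ is the number of minimal relations of $I_\Gamma$ of degree $x$ minus the number of minimal generators of degree $x$. So $\phi$ is convex on $[q,s]$, and $\phi(s)=0$.
\end{itemize}
For $1\leq x\leq s-1$ let $T(x)=\min\{x/q,\,(s-x)/(s-q)\}$, and put $\bar x=(q+s)/3$. A direct summation gives $\sum(x-\bar x)T(x)=0$. As $\phi/T$ is non increasing, we obtain $\sum(x-\bar x)\phi(x)\leq0$.

The restriction sequences for the plane section give
\[
p_a(C)\leq\sum_{l\geq1}\bigl(d-H_\Gamma(l)\bigr)=1+\sum_{x\geq1}(x-2)\phi(x)\leq1+(\bar x-2)d .
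\]
By adjunction, $C^2=2p_a(C)-2-(s-4)d\leq(2q-s)d/3$. Therefore
\[
\frac{(kC+nH)\cdot C}{d}\leq\frac{k(2q-s)}3+n=\frac{(k-3)(q-2s)}6-(k+1)<0 .
\]
A line bundle of negative degree on an integral curve has no sections.
\end{proof}

\begin{thm}\label{level}
Let $C\subset S$ be a curve that is not ACM, with $\sI_C$ $(s-1)$-regular. Let $j$ be the largest integer such that $H^1(\sI_C(j))\neq0$. If $C$ is irreducible, or if $3j+4\leq2s$, then $\alpha(C)$ is not perfect at level $2s-4-j$.
\end{thm}

\begin{proof}
The ideal $I_C$ is generated in degrees less than $s$, so $f\in\fm I_C$. By Proposition \ref{indiv}, $C$ is reduced and indivisible. In particular $0\leq j\leq s-3$.

Suppose that $\alpha=\alpha(C)$ is perfect at level $e=2s-4-j$, and note that $e\geq s-1$. The ideal $J_S$ is generated in degree $s-1$. So \eqref{perfect} and Proposition \ref{lowdeg} give $I_{\alpha,i}=\tau(C)_i$ for $i\leq s-2$. By Proposition \ref{known}(3) and Lemma \ref{hom}(2), this has the following consequence for homogeneous $\nu\in\Hom_R(I_C,B)$:
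\begin{equation}\label{key}
\text{if }\nu(f)\in R_C\text{ and }\deg\nu\leq-2,\text{ then }\nu(I_C)\subseteq R_C .
\end{equation}
Fix $u\in B_j\setminus R_C$. By the choice of $j$ we have $\fm u\subseteq R_C$.

\emph{Step 1: $I_C$ is generated in degrees $\leq j+2$.} Let $F$ be a minimal generator of degree $p\geq j+3$. The Koszul complex shows that $\Tor_2^R(M,\bC)_p=0$, so $\overline F\neq0$. On the other hand $\overline f=0$. Lemma \ref{socle} gives a homomorphism $\nu$ of degree $j-p\leq-3$ with $\nu(f)\in R_C$ and $\nu(F)\notin R_C$. This contradicts \eqref{key}. Thus \eqref{star} holds.

\emph{Step 2: there is $g\in I_{\alpha,e}$ with $\beta(ug)\neq0$.} Suppose not. By Gorenstein duality in $R/I_\alpha$, there is $c\in R_j$ such that $\beta(ug)=\alpha(cg)$ for every $g\in R_e$. Since $e>j$, the map $R_e\to B_e$ is onto, so $(u-\pi(c))\beta=0$. By Proposition \ref{known}(3), $u-\pi(c)=\nu(f)$ for some $\nu$ of degree $j-s\leq-3$.

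For every linear form $x$ we have $x\nu(f)\in R_C$, so \eqref{key} applies to $x\nu$. Hence $\nu(\fm I_C)\subseteq R_C$. In particular $\nu(f)\in R_C$, against the choice of $u$.

\emph{Step 3: conclusion.} By Lemma \ref{hom}(1), the linear form $g\mapsto\beta(ug)$ vanishes on $(\tau(C)+J_S)_e$. By Step 2 and \eqref{perfect}, it does not vanish on $\tau(kC)_e$ for some $k\geq2$. So there are sections $a\in H^0(\cO_S(kC+nH))$ and $b\in H^0(\cO_S(mH-kC))$, with $n+m=e$, such that $\beta(u\,ab)\neq0$. Proposition \ref{resonance} shows that $k\geq3$ and $n=s-(k+1)(j+4)/2$. By Lemma \ref{vanish}, the section $a$ restricts to zero on $C$. Then $ab$ vanishes on $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $C$ is ACM, its class is perfect by Proposition \ref{known}(4). Suppose $C$ is not ACM. Under condition (1) we can apply Theorem \ref{level} directly.

Under condition (2), let $t\geq0$ be the largest integer such that $|C-tH|$ is not empty, and replace $C$ by a member of this system. This does not change $\alpha(C)$, and it lowers the degrees of the Rao module by $t$. So the new divisor is a curve that is not ACM and still satisfies (2). Now
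\[
h^2(\sI_C(s-3))=h^2(\cO_S((s-3)H-C))=h^0(\cO_S(C-H))=0 .
\]
Also $h^1(\sI_C(s-2))=0$, because $s-2>(2s-4)/3$, and $h^3(\sI_C(s-4))=0$. Hence $\sI_C$ is $(s-1)$-regular, and Theorem \ref{level} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
Only the converse to \cite[Theorem 1.1(2)]{CPS} has to be proved. The curve $C$ is reduced and has embedding dimension at most two at every point. By the Bertini theorem of Altman and Kleiman \cite{AK}, such a curve lies on smooth surfaces of every sufficiently large degree $s$. For $s$ large, condition (2) of Theorem \ref{main} holds.
\end{proof}

\section{Cubic and quartic surfaces, and examples}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{small}]
Multiples of classes of ACM curves are perfect. Conversely, let $\alpha$ be a nonzero perfect class. We may assume $\alpha=\alpha(C)$ with $C$ indivisible, and we must show that $C$ is ACM. By Corollary \ref{lowgen}, we are left with the case in which $s\leq4$ and $I_\alpha$ has a minimal generator of degree $\geq s$.

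The minimal resolution of $R/I_\alpha$ is self dual and ends with $R(-2s)$. Hence $\Tor_3^R(R/I_\alpha,\bC)_i\neq0$ for some $i\leq s$. This group depends only on the forms of degree $\leq i-2$ in $I_\alpha$, and $\Tor_3$ vanishes for the quotient by an ideal with at most two generators. So $I_\alpha$ has at least three minimal generators of degree $\leq s-2$. In these degrees $I_\alpha$ coincides with $\tau(C)$, by \eqref{perfect} and Proposition \ref{lowdeg}.

If $I_{\alpha,1}\neq0$, there is a plane curve $D\equiv C$, and $C$ is ACM. So we may assume that $s=4$, that $I_{\alpha,1}=0$, and that $\dim\tau(C)_2\geq3$. We may also assume that $C$ lies on a quadric. Let $C'\in|2H-C|$. No curve of class $\pm\alpha$ is planar, so $\tau(C)_2$ is the image of $H^0(\cO_S(C))\otimes H^0(\cO_S(C'))$. Therefore
\begin{equation}\label{three}
h^0(\sI_{C'}(2))\cdot h^0(\sI_C(2))\geq3 .
\end{equation}
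Exchanging $C$ and $C'$ if necessary, we have $h^0(\sI_C(2))\geq2$.

Suppose first that the quadrics through $C$ have no common plane. Then $C$ lies in a complete intersection of two quadrics. If $\deg C=4$ it is this complete intersection, and if $\deg C=3$ it is linked to a line. In both cases it is ACM. Otherwise $C$, being indivisible and not planar, consists of two skew lines. But the class of two skew lines is not perfect, by Theorem \ref{main}.

Suppose now that the quadrics through $C$ contain a common plane $\Pi$. As $C$ is not planar, the residual planes form a pencil whose axis is a line $\ell\subset S$, and $C=C_0+\ell$ with $C_0\leq\Pi\cap S$. The degree of $C_0$ is not $4$, for otherwise $C\equiv\ell$. So a curve of class $\pm\alpha$ that lies on two independent quadrics has degree at most $4$, in this case as in the previous one. Here $h^0(\sI_C(2))=2$, so by \eqref{three} the curve $C'$ also lies on two independent quadrics. As $\deg C+\deg C'=8$, we get $\deg C=4$.

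Thus $\Pi\cap S=C_0+\ell_1$ for a line $\ell_1$, and $\alpha=\alpha(\ell)-\alpha(\ell_1)$. The two lines are disjoint, since a plane containing both would give a nonzero element of $I_{\alpha,1}$. So $\ell$ meets $\Pi$ transversally at a point of $C_0\setminus\ell_1$, and there is an exact sequence
\[
0\to\sI_\ell(-1)\to\sI_C\to\cO_\Pi(-3)\to0 .
\]
It shows that $C$ is ACM.
\end{proof}

We end by showing that some hypothesis is needed in Theorem \ref{main}, and that reducedness is needed in Corollary \ref{answer}.

\begin{exa}\label{double}
Let $\ell$ be a line on $S$. The double line $C=2\ell$ has arithmetic genus $1-s<0$, so it is not ACM. On every smooth surface that contains $C$ we have $\alpha(C)=2\alpha(\ell)$, and this class is perfect. Hence Corollary \ref{answer} fails for non reduced curves.

For $n\gg0$, a general member of $|2\ell+nH|$ is a smooth irreducible curve. It is not ACM, and its class in $S$ is perfect. So the regularity hypothesis cannot be omitted from condition (1) of Theorem \ref{main}.
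\end{exa}

\begin{exa}
On a smooth quadric, $I_\alpha=J_S=\fm$ for every nonzero class $\alpha$. Two skew lines on it satisfy condition (2) of Theorem \ref{main} and are not ACM. So the assumption $s\geq3$ is necessary in Theorems \ref{main} and \ref{linked}.
\end{exa}

\end{document}
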